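\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\calB}{\mathcal B}
\newcommand{\calC}{\mathcal C}
\newcommand{\calD}{\mathcal D}
\newcommand{\calF}{\mathcal F}
\newcommand{\calP}{\mathcal P}
\newcommand{\calR}{\mathcal R}

\title{Clusters of Divisors and Erd\H os's Conjecture\\ on Periodic Harmonic Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We disprove the conjecture of Erd\H os that $\sum f(n)/n\neq 0$ whenever $f$ has period $q$, vanishes on the multiples of $q$, and equals $\pm1$ elsewhere. We also prove the conjecture for every $q$ that is not a perfect square, determine exactly which sets of primes occur as the prime factors of a period for which it fails, and show that it fails for $x^{1/2+o(1)}$ periods $q\leq x$.
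\end{abstract}

\section{Introduction}

An \emph{Erd\H os function} modulo $q\geq 2$ is a $q$-periodic function $f:\ZZ\to\ZZ$ such that
\begin{equation}\label{erdos-fn}
f(n)=0\ \hbox{ if }q\mid n,\qquad f(n)\in\{1,-1\}\ \hbox{ if }q\nmid n.
\end{equation}
For any periodic function $f$, write $L(s,f)=\sum_{n\geq1}f(n)n^{-s}$. The series converges at $s=1$ if and only if $f$ has mean zero. For an Erd\H os function, this forces $q$ to be odd. A conjecture of Erd\H os, recorded by Livingston \cite{Liv} in 1965, asserts that no Erd\H os function satisfies
\begin{equation}\label{vanishing}
L(1,f)=\sum_{n=1}^\infty\frac{f(n)}{n}=0 .
\end{equation}
We call $q$ \textbf{exceptional} if some Erd\H os function modulo $q$ does satisfy (\ref{vanishing}).

Baker, Birch and Wirsing \cite{BBW} used linear forms in logarithms to prove a non-vanishing theorem which implies that primes are not exceptional. Okada \cite{Ok} extended their work to a criterion valid for all periods. We will need the following part of it, stated in the form given in \cite{ST}.

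\begin{theorem}\label{okada} \cite{Ok}
Let $f:\ZZ\to\QQ$ have period $q$, and suppose that (\ref{vanishing}) holds. Let $M(q)$ be the set of positive integers all of whose prime factors divide $q$. Then
\begin{equation}\label{Lambda}
\Lambda_a(f):=\sum_{m\in M(q)}\frac{f(am)}{m}=0\quad\hbox{whenever }(a,q)=1 .
\end{equation}
\end{theorem}

Okada deduced that the conjecture holds if $q<2\varphi(q)+1$. Murty and Saradha \cite{MS} proved it for all $q\equiv3\pmod 4$ by a parity argument, and Chatterjee and Murty \cite{CM} proved it for at least $82\%$ of the integers $q\equiv 1\pmod 4$. Pathak \cite{Pa} showed that it holds for almost all Erd\H os functions. The condition $f(q)=0$ was known to matter: there are periodic functions with values $\pm1$ \emph{everywhere} that satisfy (\ref{vanishing}), including one of period $36$ found by Tengely (see \cite{Ti}). We are not aware of an earlier counterexample to the conjecture itself.

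Our first result provides one.

\begin{theorem}\label{counterexample}
The integer $q=(3\cdot5\cdot7\cdot11\cdot13)^2=225450225$ is exceptional. In particular, Erd\H os's conjecture is false.
\end{theorem}

The function is explicit, and it can be checked by hand. Its period had to be a square, as the next theorem shows.

\begin{theorem}\label{squares}
Every exceptional integer is a perfect square.
\end{theorem}

Since odd squares are congruent to $1$ modulo $8$ and have density zero, Theorem \ref{squares} contains the results of \cite{MS} and \cite{CM} just quoted. We can also say precisely which sets of prime factors are possible.

\begin{theorem}\label{radicals}
Let $p_1<\dots<p_r$ be odd primes. There is an exceptional integer whose set of prime factors is $\{p_1,\dots,p_r\}$ if and only if both of the following hold:
\begin{itemize}
\item[(a)] $\displaystyle\prod_{i=1}^r\frac{p_i}{p_i-1}>2$,
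\item[(b)] $p_i\not\equiv1\pmod{p_1}$ for some $i\geq2$.
\end{itemize}
\end{theorem}

Finally, the bound on the number of exceptions given by Theorem \ref{squares} has the correct exponent.

\begin{theorem}\label{count}
Let $E(x)$ be the number of exceptional integers $q\leq x$. There is a constant $C$ such that, for all large $x$,
$$
\sqrt x\,\exp\big(-C(\log\log x)^2\big)\leq E(x)\leq\sqrt x .
$$
\end{theorem}

Our approach has parallels in the work of {\L}aba and Marshall \cite{LM} on vanishing sums of roots of unity and Favard length. To handle many cyclotomic divisors $\Phi_d$ at once, they sort the indices $d$ into \emph{clusters} according to the exponent of a prime that divides them, and solve a simpler problem for each cluster. We also sort the divisors of $q$ into clusters. A cluster whose members are all divisible by $p$ is assigned the Legendre symbol modulo $p$, and (\ref{vanishing}) then reduces to one equation in integers for each cluster. The lower bound in \cite{LM} is proved by decomposing a vanishing sum into fibers and counting modulo a prime. Our necessary conditions are obtained in a similar way, from a fiber decomposition of the solutions of (\ref{Lambda}).

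\begin{remark}
We use terminology from \cite{LM}, but none of its theorems. Theorem \ref{okada} enters only in the necessary conditions. The construction for Theorem \ref{radicals} uses a theorem of Birch (Theorem \ref{birch} below). The proof of Theorem \ref{counterexample} needs neither result.
\end{remark}

The plan of the paper is the following. Section \ref{sec-counter} sets up the cluster reduction and gives the counterexample. In Section \ref{sec-construct} we construct clusters for any set of primes satisfying (a) and (b). The fiber decomposition is developed in Section \ref{sec-fibers} and applied in Section \ref{sec-necessary}. A reader interested only in Theorem \ref{squares} may go directly to these two sections. Section \ref{sec-examples} contains examples and open questions, and Theorem \ref{count} is proved in Section \ref{sec-count}.

\section{Proof of Theorem \ref{counterexample}}\label{sec-counter}

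Throughout, $p$ and $\ell$ denote odd primes. Let $\chi_p$ be the Legendre symbol modulo $p$, and let $\chi_1$ be the constant function $1$. For $\nu=1$ or $\nu=p$, define
\begin{equation}\label{def-J}
J_\nu(d,s)=d^s\prod_{\ell\mid d}\big(1-\chi_\nu(\ell)\ell^{-s}\big),\qquad J_p(d)=J_p(d,1),
\end{equation}
where $d$ is an odd positive integer. The function $J_p$ is multiplicative and takes positive integer values. For $j\geq1$ we have
\begin{equation}\label{local-J}
J_p(p^j)=p^j,\qquad J_p(\ell^j)=\ell^{j-1}(\ell-\chi_p(\ell))\quad(\ell\neq p).
\end{equation}
In particular, $J_p(d)$ is odd if and only if $d$ is a power of $p$.

\begin{definition}\label{def-cluster}
Let $\calC$ be a finite set of odd integers greater than $1$.
\begin{itemize}
\item $\calC$ is a \textbf{balanced cluster of type $p$} if all its elements are divisible by $p$, and there are signs $\epsilon_d=\pm1$ such that $\sum_{d\in\calC}\epsilon_dJ_p(d)=0$.
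\item $\calC$ is a \textbf{balanced cluster of type $1$} if there are signs $\epsilon_d=\pm1$ such that $\sum_{d\in\calC}\epsilon_dJ_1(d,s)$ vanishes to order at least $2$ at $s=1$.
\end{itemize}
\end{definition}

\begin{proposition}\label{reduction}
Let $q>1$ be odd. If the divisors $d>1$ of $q$ can be partitioned into balanced clusters, then $q$ is exceptional.
\end{proposition}

\begin{proof}
Every integer $n$ can be written uniquely as $n=(q/d)a$ with $d\mid q$, $d>0$ and $(a,d)=1$. Both $d$ and the class of $a$ modulo $d$ depend only on $n$ modulo $q$, and $d=1$ if and only if $q\mid n$. Set $f(n)=0$ if $d=1$. If $d$ belongs to a cluster of type $\nu$, set
$$
f(n)=\epsilon_d\,\chi_\nu(a).
$$
Since $\nu\mid d$, this defines an Erd\H os function modulo $q$. For $s>1$, the Euler product gives
$$
\sum_{a\geq1,\ (a,d)=1}\frac{\chi_\nu(a)}{((q/d)a)^s}=q^{-s}J_\nu(d,s)L(s,\chi_\nu).
$$
Writing $\nu(\calC)$ for the type of $\calC$, we get
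\begin{equation}\label{cluster-sum}
L(s,f)=q^{-s}\sum_{\calC}L(s,\chi_{\nu(\calC)})\sum_{d\in\calC}\epsilon_dJ_{\nu(\calC)}(d,s).
\end{equation}
The functions $L(s,\chi_p)$ are regular at $s=1$, and $L(s,\chi_1)=\zeta(s)$ has a simple pole there. Hence the contribution of each cluster to (\ref{cluster-sum}) tends to $0$ as $s\to1^+$. The mean of $f$ equals $\lim_{s\to1^+}(s-1)L(s,f)$, so it is zero. The series $L(1,f)$ therefore converges, and its sum is $\lim_{s\to1^+}L(s,f)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counterexample}]
We partition the divisors $d>1$ of $q=15015^2$ into five clusters. The first is
$$
\calC_1=\{3,9,15,21,33,39,55,65,77,91\}.
$$
Put $u_d=J_1(d,s)$, so that $u_\ell=\ell^s-1$ and $u_3^2=u_9-u_3$. Then
\begin{align*}
&(u_3+u_5-u_7)(u_3+u_{11}-u_{13})\\
&\qquad=u_9-u_3+u_{15}-u_{21}+u_{33}-u_{39}+u_{55}-u_{65}-u_{77}+u_{91}.
\end{align*}
At $s=1$ the two factors on the left equal $2+4-6=0$ and $2+10-12=0$. Thus $\calC_1$ is balanced of type $1$.

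We place $105$ in $\calC_5$ and $385$ in $\calC_7$. Every remaining divisor is placed in $\calC_p$, where $p\in\{5,7,11,13\}$ is its largest prime factor. Give $d\in\calC_p$ the weight $J_p(d)/p$. By (\ref{local-J}), this weight is a product over the primes $\ell\mid d$. The table lists the factor contributed by $\ell$ when its exponent in $d$ is $1$ and $2$, respectively.
$$
\begin{array}{c|ccccc}
 & \ell=3 & \ell=5 & \ell=7 & \ell=11 & \ell=13\\ \hline
p=5 & 4,\ 12 & 1,\ 5 & 8,\ 56 & & \\
p=7 & 4,\ 12 & 6,\ 30 & 1,\ 7 & 10,\ 110 & \\
p=11 & 2,\ 6 & 4,\ 20 & 8,\ 56 & 1,\ 11 & \\
p=13 & 2,\ 6 & 6,\ 30 & 8,\ 56 & 12,\ 132 & 1,\ 13
\end{array}
$$
To show that $\calC_p$ is balanced of type $p$, it suffices to find a subset carrying half of its total weight.

\medskip\noindent\textbf{The cluster $\calC_5$.}
Its elements are $5,25,45,75,105,225$, with weights $1,5,12,20,32,60$. The total is $130$, and $\{25,225\}$ has weight $65$.

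\medskip\noindent\textbf{The cluster $\calC_7$.}
From the divisors with largest prime factor $7$, we have removed $21$ and $105$, and we have added $385$. The total weight is
$$
17\cdot37\cdot8-4-24+60=5064 .
$$
The set $\{3^25^27^2,\ 3^2\cdot7\}$ has weight $2520+12=2532$.

\medskip\noindent\textbf{The clusters $\calC_{11}$ and $\calC_{13}$.}
The divisors removed are $33,55,77,385$ and $39,65,91$, respectively. The total weights are
\begin{align*}
9\cdot25\cdot65\cdot12-2-4-8-32&=2\cdot87727,\\
9\cdot37\cdot65\cdot145\cdot14-2-6-8&=2\cdot21969667 .
\end{align*}
The following subsets have half of these weights.
$$
\begin{array}[t]{l|r}
d\in\calC_{11} & \hbox{weight}\\ \hline
3^2\cdot5^2\cdot7^2\cdot11^2 & 73920\\
5^2\cdot7^2\cdot11^2 & 12320\\
3^2\cdot5\cdot7^2\cdot11 & 1344\\
3^2\cdot5^2\cdot11 & 120\\
3\cdot11^2 & 22\\
11 & 1\\ \hline
\hbox{sum} & 87727
\end{array}
\qquad\qquad
\begin{array}[t]{l|r}
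d\in\calC_{13} & \hbox{weight}\\ \hline
3^2\cdot5^2\cdot7^2\cdot11^2\cdot13^2 & 17297280\\
3^2\cdot5\cdot7^2\cdot11^2\cdot13^2 & 3459456\\
3\cdot5\cdot7^2\cdot11^2\cdot13^2 & 1153152\\
3^2\cdot7^2\cdot11\cdot13^2 & 52416\\
3\cdot5^2\cdot7\cdot13^2 & 6240\\
3\cdot5^2\cdot11\cdot13 & 720\\
5^2\cdot13^2 & 390\\
13^2 & 13\\ \hline
\hbox{sum} & 21969667
\end{array}
$$
All five clusters are balanced, and Proposition \ref{reduction} applies.
\end{proof}

\section{Constructing Balanced Clusters}\label{sec-construct}

This section proves the existence part of Theorem \ref{radicals}, in the following form.

\begin{proposition}\label{sufficient}
Let $p_1<\dots<p_r$ be odd primes satisfying (a) and (b), and let $P=p_1\cdots p_r$. There is a $k_0\in\NN$ such that $P^k$ is exceptional for every sufficiently large multiple $k$ of $k_0$.
\end{proposition}

The powers of $p_1$ will be placed in a cluster of type $1$, and each of the other primes will have a cluster of its own type. Both steps use the following result.

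\begin{theorem}\label{birch} \cite{Bi}
Let $a,b>1$ be coprime integers. Every sufficiently large integer is a sum of distinct numbers of the form $a^ib^j$ with $i,j\geq0$.
\end{theorem}

\subsection{A cluster of type 1}

As in Section \ref{sec-counter}, we produce a double zero by multiplying two expressions that vanish at $s=1$.

\begin{lemma}\label{axis}
Let $p\neq\ell$ be odd primes with $\ell\not\equiv1\pmod p$. There is an $m\in\NN$ with the following property. For every sufficiently large multiple $k$ of $m$, there is a balanced cluster of type $1$ consisting of $p,p^2,\dots,p^k$ and some of the numbers $p^i\ell^j$ with $1\leq i\leq k$ and $2\leq j\leq k$.
\end{lemma}

\begin{proof}
Let $u,v\in\NN$. Since $p$ is coprime to $(p^u-1)(\ell-1)\ell^v$, there are arbitrarily large $h$ for which
$$
\frac{1+p^u+\dots+p^{(h-1)u}}{(\ell-1)\ell^v}
$$
is an integer. By Theorem \ref{birch}, we may choose $h$ so that this integer is a sum of distinct numbers $p^{ui}\ell^{vj}$. Comparing sizes shows that $i<h$ in each term. We obtain a polynomial
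\begin{equation}\label{R-poly}
R(X,Y)=A(X)-(Y-1)B(X,Y)\quad\hbox{with}\quad R(p,\ell)=0 .
\end{equation}
Here $A(X)=1+X^u+\dots+X^{(h-1)u}$, and $B$ is a sum of distinct monomials $X^{ui}Y^{vj}$ with $0\leq i<h$ and $j\geq1$.

Apply this first with $u=1$ and $v=2$, and denote the result by $R_1,A_1,B_1,h_1$. The polynomials $A_1$, $B_1$ and $YB_1$ have no monomials in common, so the coefficients of $R_1$ lie in $\{0,\pm1\}$. Apply it again with $u=h_1$ and some $v>\deg_YR_1$, obtaining $R_2,A_2,B_2,h_2$. With $m=h_1h_2$, we have
$$
R_1R_2=1+X+\dots+X^{m-1}-(Y-1)B_*,\qquad B_*=B_1A_2+R_1B_2 .
$$
By the choice of $u$ and $v$, no two terms combine when either $B_1A_2$ or $R_1B_2$ is expanded. The exponents of $Y$ lie in $[2,v)$ in the first product and are at least $v$ in the second. Thus $B_*$ has coefficients in $\{0,\pm1\}$, is divisible by $Y^2$, and has degree less than $m$ in $X$.

Let $k>\deg_YB_*$ be a multiple of $m$. Multiply $R_1R_2$ by $(X-1)(1+X^m+\dots+X^{k-m})$, and substitute $X=p^s$, $Y=\ell^s$. The result vanishes to order at least $2$ at $s=1$. For $i,j\geq1$,
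$$
J_1(p^i,s)=X^{i-1}(X-1),\qquad J_1(p^i\ell^j,s)=X^{i-1}Y^{j-1}(X-1)(Y-1).
$$
The result is therefore a sum $\sum_{d\in\calC}\pm J_1(d,s)$ over a set $\calC$ of the required form.
\end{proof}

\subsection{Signed sums of divisors}

We will use the following standard observation on subset sums (cf.\ \cite{St}).

\smallskip\noindent
\textbf{Property (S).} If the subset sums of a finite list of positive integers include $T$ consecutive integers, and we append a positive integer $e\leq T$, then the new subset sums include $T+e$ consecutive integers.
\smallskip

Let $\sigma(N)$ be the sum of the divisors of $N$.

\begin{lemma}\label{signed}
Suppose that $p_1<\dots<p_r$ are odd primes satisfying (a). Let $N=\prod p_i^{\alpha_i}$, with all $\alpha_i$ sufficiently large in terms of $p_1,\dots,p_r$. Then every integer $t\equiv\sigma(N)\pmod2$ with $|t|\leq N$ has the form $\sum_{e\mid N}\pm e$.
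\end{lemma}

\begin{proof}
Condition (a) implies $r\geq3$, since $\frac32\cdot\frac54<2$. As $\log p_1/\log p_2$ is irrational, there is a finite set $\Gamma$ of rationals $p_1^ip_2^j$, $i,j\in\ZZ$, such that for every $z\in[1,p_r]$ the interval $(z/2,z]$ contains elements of $\Gamma$ with either parity of $i$. Choose a power $N_0$ of $p_1\cdots p_r$ that is divisible by all their numerators and denominators. By (a), we may also require that $\sigma(N_0)>2N_0$. We assume that $N_0^2\mid N$.

Call a divisor of $N$ \emph{marked} if the exponent of $p_1$ in it is odd. If $N_0\leq z\leq N/N_0$, there is an $e_0$ with $N_0\mid e_0\mid N/N_0$ and $e_0\leq z\leq p_re_0$. Multiplying $e_0$ by a suitable element of $\Gamma$ gives a marked divisor $e\in(z/2,z]$. We replace $z$ by $z-e<e$ and repeat until the remainder is less than $N_0$. This shows that
\begin{equation}\label{greedy}
\sum_{e\leq z,\ e\ \mathrm{marked}}e>z-N_0\qquad(0\leq z\leq N/N_0).
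\end{equation}

By Theorem \ref{birch}, there is a finite set $\calB$ of integers $p_1^{2i}p_2^j$ whose subset sums include $N_0$ consecutive integers. Let $C$ be the sum of its elements. When the $\alpha_i$ are large, $\calB$ consists of unmarked divisors of $N$.

Append the other divisors of $N$ to $\calB$ in increasing order. Let $e$ be the next divisor to be appended, and let $\Sigma$ be the sum of those appended before it. We claim that $e\leq N_0+\Sigma$. If $e\leq N/N_0$, this follows from (\ref{greedy}) with $z=e-1$. Otherwise $N/e<N_0$, so that for large $\alpha_i$ we have $N_0\mid e$ and $e\geq CN_0$. Then $\sigma(e)/e\geq\sigma(N_0)/N_0\geq2+1/N_0$, and
$$
\Sigma\geq\sigma(e)-e-C\geq e .
$$

By Property (S), the subset sums of all divisors of $N$ include $N_0+\sigma(N)-C$ consecutive integers. These lie in $[0,\sigma(N)]$, so they include every integer in $[C,\sigma(N)-C]$. We may assume that $N\geq2C$. Since $\sigma(N)>2N$, the integer $(\sigma(N)-t)/2$ lies in this interval. Give the sign $-1$ to a set of divisors with that sum, and the sign $+1$ to the others.
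\end{proof}

\subsection{Distributing the divisors}

\begin{proof}[Proof of Proposition \ref{sufficient}]
By (b), Lemma \ref{axis} applies with $p=p_1$ and some $\ell\in\{p_2,\dots,p_r\}$. Let $k_0=2m$, with $m$ as in that lemma. Fix a large integer $K$. Let $k$ be a multiple of $k_0$ that is sufficiently large in terms of $K$, and put $q=P^k$. Let $\calC_1$ be the cluster provided by Lemma \ref{axis}.

Call a divisor of $q$ \emph{full} if it is divisible by $P$. Since $r\geq3$, no element of $\calC_1$ is full. We sort the full divisors by the exponent $\alpha$ of $p_r$. For $2\leq i<r$, let $\calF_i$ consist of those with $(i-2)K<\alpha\leq(i-1)K$, and let $\calF_r$ consist of the rest. Then
$$
\calF_i=\{b_ie:\ e\mid N_i\},\qquad b_i=Pp_r^{(i-2)K},\qquad
N_i=\begin{cases}p_r^{K-1}(P/p_r)^{k-1},& i<r,\\ q/b_r,& i=r.\end{cases}
$$
Lemma \ref{signed} applies to each $N_i$. Moreover, $\sigma(N_i)$ is even, because $N_i$ is odd and its number of divisors is a multiple of $k$.

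For $2\leq i\leq r$, let $\calD_i$ be the set of divisors of $q$ that have largest prime factor $p_i$, are not full, and do not belong to $\calC_1$. The sets $\calC_1$ and $\calD_i\cup\calF_i$, $2\leq i\leq r$, partition the divisors $d>1$ of $q$. By Proposition \ref{reduction}, it suffices to show that $\calD_i\cup\calF_i$ is balanced of type $p_i$. Fix $i$, and write $p=p_i$ and $J=J_p$.

We first choose the signs on $\calD_i$. This set contains $p^j$ and $pp_1^j$ for all $1\leq j\leq k$. For $d\in\calD_i$, the integer $J(d)$ is divisible by $p$, and it is odd only for the $k$ powers of $p$. Since $k$ is even,
\begin{equation}\label{2p}
2p\ \Big|\ \sum_{d\in\calD_i}J(d).
\end{equation}
Let $Q=2J(b_i)$, which does not depend on $k$. The sequences $J(p^j)$ and $J(pp_1^j)$ are eventually periodic modulo $Q$. Fix terms $\beta$ and $\gamma$ of the two sequences whose classes modulo $Q$ recur infinitely often. For large $k$, each class occurs at least $Q$ times with $j\leq k$. By (\ref{local-J}) and the inequality $p_1+1<p$, we have $(\beta,\gamma)=p$. Hence (\ref{2p}) gives integers $0\leq u,v<Q$ such that
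$$
\sum_{d\in\calD_i}J(d)\equiv2u\beta+2v\gamma\pmod Q .
$$
Give the sign $-1$ to $u$ of the divisors $p^j$ with $J(p^j)\equiv\beta$, and to $v$ of the divisors $pp_1^j$ with $J(pp_1^j)\equiv\gamma$. Give the sign $+1$ to the rest of $\calD_i$. Then
\begin{equation}\label{D-sum}
\sum_{d\in\calD_i}\epsilon_dJ(d)=J(b_i)\,t\quad\hbox{for an even integer }t .
\end{equation}

Next, we check that $|t|\leq N_i$. For $d\mid q$ we have $J(d)\leq2^rd$ and $\sigma(d)\leq2^rd$. If $i<r$, every element of $\calD_i$ divides $(P/p_r)^k$. Thus $|t|\leq4^r(P/p_r)^k\leq N_i$, provided that $K$ was chosen with $p_r^{K-1}\geq4^rP$. If $i=r$, every element of $\calD_i$ divides one of the numbers $q/p_j^k$. Thus $|t|\leq r4^r3^{-k}q\leq N_r$ for large $k$.

Finally, $J(b_ie)=J(b_i)e$ for $e\mid N_i$, since $b_i$ is full. By Lemma \ref{signed}, the signs on $\calF_i$ can be chosen so that $\sum_{d\in\calF_i}\epsilon_dJ(d)=-J(b_i)t$. This cancels (\ref{D-sum}).
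\end{proof}

\section{Fiber decomposition tools}\label{sec-fibers}

Let $q=\prod_pp^{n_p}>1$ be odd. We identify $q$-periodic functions with functions on $\ZZ_q$, and write $\delta_x$ for the indicator function of $x\in\ZZ_q$.

\subsection{Corrected fibers}

For $p\mid q$, the \emph{fiber through $x$ in the $p$ direction} is the set $x+(q/p)\ZZ_q=\{y\in\ZZ_q:\ py=px\}$. Vanishing sums of $q$-th roots of unity are integer combinations of fibers (see \cite{deB} and \cite[Section 4]{LM}). In our problem, each fiber has to be accompanied by one additional point.

\begin{definition}
A \textbf{corrected fiber} is a function on $\ZZ_q$ of the form
\begin{equation}\label{def-R}
F_{p,x}=\sum_{y:\ py=px}\delta_y-p\,\delta_{px},\qquad p\mid q,\ x\in\ZZ_q .
\end{equation}
We write $\calR$ for the group of integer linear combinations of corrected fibers.
\end{definition}

\begin{lemma}\label{fiber-values}
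We have $L(1,F_{p,x})=\frac pq\log p$, and $\Lambda_a(F_{p,x})=0$ whenever $(a,q)=1$.
\end{lemma}

\begin{proof}
Let $h$ be the indicator function of the integers congruent to $x$ modulo $q/p$. Then $F_{p,x}(n)=h(n)-p\,h(n/p)$, where $h(n/p)=0$ if $p\nmid n$. Hence
$$
L(s,F_{p,x})=(1-p^{1-s})L(s,h).
$$
The function $F_{p,x}$ has mean zero, and $L(s,h)$ has residue $p/q$ at $s=1$. This proves the first claim. For the second, since $p\nmid a$,
$$
\Lambda_a(F_{p,x})=\sum_{m\in M(q)}\frac{h(am)}m-\sum_{m\in M(q),\ p\mid m}\frac{h(am/p)}{m/p}=0 .
$$
\end{proof}

\subsection{A structure result}

We need the converse of the second claim, with \emph{integer} coefficients. This is a weighted version of Kubert's theorem that the universal ordinary distribution is a free abelian group \cite{Ku}. The proof follows the usual argument for that theorem, with generators chosen as in the work of Anderson \cite{An}.

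\begin{proposition}\label{structure}
Let $g:\ZZ_q\to\ZZ$. Then $\Lambda_a(g)=0$ for all $a$ coprime to $q$ if and only if $g\in\calR$.
\end{proposition}

\begin{proof}
One direction is contained in Lemma \ref{fiber-values}. For the other, use the Chinese Remainder Theorem to write each $x\in\ZZ_q$ uniquely as
$$
x=\sum_{p\mid q}x_p\,\frac q{p^{n_p}},\qquad 0\leq x_p<p^{n_p}.
$$
Say that $p$ is \emph{bad} for $x$ if $x_p\geq p^{n_p}-p^{n_p-1}$. Let $S$ be the set of points with no bad primes, so that $|S|=\varphi(q)$.

We claim that every $\delta_x$ is congruent modulo $\calR$ to an integer combination of the $\delta_y$ with $y\in S$. We use induction on the additive order of $x$ and, for a fixed order, on the number of bad primes. Suppose that $p$ is bad for $x$. Then $x_p\neq0$, so $p$ divides the order of $x$. It follows that $px$ has smaller order than $x$, and that the fiber through $x$ in the $p$ direction lies in the subgroup generated by $x$. Moving along this fiber changes $x_p$ by multiples of $p^{n_p-1}$ and leaves the other coordinates fixed. Therefore each point $y\neq x$ of the fiber has order at most that of $x$, and has fewer bad primes. The claim now follows from
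$$
\delta_x=F_{p,x}+p\,\delta_{px}-\sum_{y\neq x:\ py=px}\delta_y .
$$

Let $\Lambda(g)\in\RR^{\varphi(q)}$ be the vector with entries $\Lambda_a(g)$, $a\in\ZZ_q^*$. If $a,b\in\ZZ_q^*$ and $m\in M(q)$, then $am\equiv b\pmod q$ holds only when $m=1$ and $a=b$. Thus the vectors $\Lambda(\delta_b)$, $b\in\ZZ_q^*$, form the standard basis of $\RR^{\varphi(q)}$. By the claim and Lemma \ref{fiber-values}, the $\varphi(q)$ vectors $\Lambda(\delta_y)$, $y\in S$, also span this space. They are therefore linearly independent.

Now suppose that $\Lambda(g)=0$, and write $g\equiv\sum_{y\in S}c_y\delta_y$ modulo $\calR$. Applying $\Lambda$ shows that all $c_y$ are zero.
\end{proof}

\section{Proof of Theorems \ref{squares} and \ref{radicals}}\label{sec-necessary}

Let $f$ be an Erd\H os function modulo $q=\prod_pp^{n_p}$ with $L(1,f)=0$. Then $q$ is odd, and Theorem \ref{okada} shows that $\Lambda_a(f)=0$ whenever $(a,q)=1$.

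\begin{proof}[Proof of Theorem \ref{squares}]
We compare $f$ with $g=1-q\delta_0$. Since $L(s,g)=(1-q^{1-s})\zeta(s)$, we have $L(1,g)=\log q$. Also, for $(a,q)=1$,
$$
\Lambda_a(g)=\sum_{m\in M(q)}\frac1m-\sum_{m\in M(q),\ q\mid m}\frac qm=0 .
$$
Both $f$ and $g$ take an even value at $0$ and odd values at all other points of $\ZZ_q$. Hence $(g-f)/2$ is integer-valued, and by Proposition \ref{structure} it is an integer combination of corrected fibers. Let $c_p\in\ZZ$ be the sum of the coefficients of the fibers in the $p$ direction. By Lemma \ref{fiber-values},
$$
\frac12\sum_{p\mid q}n_p\log p=L\Big(1,\frac{g-f}2\Big)=\sum_{p\mid q}c_p\,\frac pq\log p .
$$
The logarithms of primes are linearly independent over $\QQ$, so $qn_p=2pc_p$ for each $p\mid q$. As $q$ is odd, every $n_p$ is even.
\end{proof}

\begin{proof}[Proof of Theorem \ref{radicals}]
Sufficiency was proved in Proposition \ref{sufficient}. For necessity, let $p_1<\dots<p_r$ be the prime factors of $q$. Condition (a) is due to Okada \cite{Ok}: from $\Lambda_1(f)=0$ and $f(q)=0$, we get
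$$
1=|f(1)|\leq\sum_{m\in M(q),\ m>1}\frac{|f(m)|}m<\prod_{i=1}^r\frac{p_i}{p_i-1}-1 .
$$

Suppose that (b) fails, and let $p=p_1$. We claim that every corrected fiber $F$ satisfies
\begin{equation}\label{mod-p}
F(q/p)\equiv F(0)\pmod p .
\end{equation}
For $F=F_{p,x}$, this holds because $0$ and $q/p$ lie on the same fiber in the $p$ direction. Now let $F=F_{\ell,x}$ with $\ell\neq p$, and let $y\in\{0,q/p\}$. Since $\ell\equiv1\pmod p$, we have $\ell y=y$ in $\ZZ_q$. By (\ref{def-R}), $F(y)$ equals $1-\ell$ if $y=\ell x$, and equals $0$ otherwise. Both sides of (\ref{mod-p}) are then divisible by $p$, which proves the claim.

By Proposition \ref{structure}, we have $f\in\calR$, so that $f(q/p)\equiv f(0)\pmod p$. This contradicts (\ref{erdos-fn}).
\end{proof}

\section{Examples and discussion}\label{sec-examples}

\subsection{Two primes and three primes}
No integer with at most two distinct prime factors is exceptional, since (a) fails. The primes $3,5,7$ satisfy both conditions, because $\frac32\cdot\frac54\cdot\frac76=\frac{35}{16}$ and $5\not\equiv1\pmod3$. Thus infinitely many powers of $105$ are exceptional. Every finite set of odd primes containing $3,5,7$ also satisfies (a) and (b). By Proposition \ref{sufficient}, every odd integer divides an exceptional integer.

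\subsection{The constant in Okada's bound is sharp}
Start at a large prime $p_1$, and take consecutive primes until the product in (a) first exceeds $2$. The product is then at most $2p_1/(p_1-1)$. Condition (b) holds because $p_2$ is odd and $p_2<2p_1$. It follows that the infimum of $q/\varphi(q)$ over exceptional $q$ is exactly $2$, and that the least prime factor of an exceptional integer can be arbitrarily large.

On the other hand, no lower bound on $q/\varphi(q)$ forces a square to be exceptional. If the prime factors of $q$ are $3$ and any number of primes congruent to $1$ modulo $3$, then (b) fails, although $q/\varphi(q)$ is unbounded on such squares.

\subsection{Clusters of type 1 are needed}
For every prime $\ell>3$, we have $\ell\equiv\chi_3(\ell)\pmod3$. By (\ref{local-J}), $J_3(d)$ is divisible by $9$ for every odd multiple $d>3$ of $3$, whereas $J_3(3)=3$. Hence no balanced cluster of type $3$ contains $3$. Whenever $3\mid q$, a partition as in Proposition \ref{reduction} must include a cluster of type $1$.

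\subsection{Remaining questions}
We have not determined the least exceptional integer. It is an odd square with at least three distinct prime factors, so it lies between $105^2$ and $15015^2$. We also do not know whether a positive proportion of all squares are exceptional. Our constructions use only functions that are, up to sign, a single real character on each class $\{n:\ (n,q)=q/d\}$, and these questions may require more general ones.

\section{Proof of Theorem \ref{count}}\label{sec-count}

The upper bound follows from Theorem \ref{squares}. For the lower bound, we enlarge the example of Section \ref{sec-counter} one prime at a time. Call $q$ \textbf{admissible} if its divisors $d>1$ can be partitioned into balanced clusters, and
\begin{equation}\label{admissible}
q=105^2\,\ell_1^{k_1}\cdots\ell_t^{k_t},\qquad \ell_i\leq105^2\,\ell_1^{k_1}\cdots\ell_{i-1}^{k_{i-1}}\ \hbox{ for all }i,
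\end{equation}
where $\ell_1,\dots,\ell_t$ are distinct primes greater than $7$. Admissible integers are exceptional, and $15015^2$ is admissible.

\begin{lemma}\label{extend}
Let $q$ be admissible. Let $p\leq q$ be a prime with $p\nmid q$ and $p\equiv11\pmod{420}$. Then $qp^k$ is admissible for every even $k\geq2$.
\end{lemma}

\begin{proof}
Write $J=J_p$ and $T(N)=\sum_{e\mid N}J(e)$. Since $J(e)\geq\varphi(e)$, we have $T(N)\geq N$. Call $N$ \emph{complete} if every integer in $[0,T(N)]$ is the sum of $J(e)$ over some set of divisors $e$ of $N$. We first show that $q$ is complete.

By quadratic reciprocity, $\chi_p$ agrees with $\chi_{11}$ at $3$, $5$ and $7$. The numbers $J(e)$ with $e\mid105^2$ are therefore
\begin{gather*}
1,\ 2,\ 4,\ 6,\ 8,\ 8,\ 16,\ 20,\ 24,\ 32,\ 40,\ 48,\ 56,\ 64,\ 112,\ 120,\\
160,\ 192,\ 224,\ 320,\ 336,\ 448,\ 960,\ 1120,\ 1344,\ 2240,\ 6720 .
\end{gather*}
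Each exceeds the sum of its predecessors by at most $1$, so $105^2$ is complete by Property (S).

Suppose that $N$ is complete, and that $\ell\leq N$ is an odd prime not dividing $pN$. The divisors $\ell^je$, $e\mid N$, supply all multiples of $J(\ell^j)$ from $0$ to $J(\ell^j)T(N)$. We also have
$$
J(\ell)\leq1+T(N),\qquad J(\ell^j)=\ell J(\ell^{j-1})\leq T(N\ell^{j-1})\quad(j\geq2).
$$
By induction, $N\ell^j$ is complete for every $j$. It now follows from (\ref{admissible}) that $q$ is complete.

Among the numbers $J(e)$ with $e\mid q$, only $J(1)$ is odd. The signed sums $\sum_{e\mid q}\pm J(e)$ therefore take every odd value in $[-T(q),T(q)]$, including $p$ and $-1$. The divisors of $qp^k$ that do not divide $q$ are the numbers $p^je$ with $1\leq j\leq k$ and $e\mid q$. Choose their signs so that
$$
\sum_{e\mid q}\epsilon_{p^je}J(p^je)=\begin{cases}p^{j+1}&\hbox{if $j$ is odd},\\ -p^j&\hbox{if $j$ is even}.\end{cases}
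$$
These sums cancel in pairs, so the new divisors form a balanced cluster of type $p$. Since $p\leq q$, the integer $qp^k$ also has the form (\ref{admissible}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
By the prime number theorem for arithmetic progressions, there is a $y_0>1000$ such that for all $y\geq y_0$, the interval $(y/2,y]$ contains at least $y/(\log y)^2$ primes congruent to $11$ modulo $420$. Using Lemma \ref{extend} with $p=431$, fix an admissible integer $q_0=15015^2\cdot431^k\geq y_0^2$.

For large $x$, let $X=(x/q_0)^{1/2}$ and $y_i=X^{2^{-i}}$ for $i\geq1$. Let $t$ be the largest index with $y_t\geq y_0$. Then $y_t<y_0^2$ and $t=O(\log\log x)$. For $1\leq i\leq t$, choose a prime $\ell_i\in(y_i/2,y_i]$ congruent to $11$ modulo $420$. These intervals are disjoint and lie above $431$. Moreover,
$$
\ell_t\leq q_0,\qquad \ell_i\leq y_{i+1}^2<4\ell_{i+1}^2\quad(1\leq i<t).
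$$
We may therefore apply Lemma \ref{extend} to $\ell_t,\ell_{t-1},\dots,\ell_1$ in turn. It follows that $q_0(\ell_1\cdots\ell_t)^2$ is exceptional, and this integer is at most $q_0X^2=x$. Different choices of primes give different integers. Hence
$$
E(x)\geq\prod_{i=1}^t\frac{y_i}{(\log y_i)^2}\geq\frac X{y_t}(\log X)^{-2t}\geq\sqrt x\,\exp\big(-C(\log\log x)^2\big),
$$
as required.
\end{proof}

\end{document}
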